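\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BC}{\mathrm{BC}}

\begin{document}

\title{An untruncated quantum Serre spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barraud and Cornea deformed the first $c_{min}$ pages of the Serre spectral sequence of the path-loop fibration over a closed, simply connected, monotone symplectic manifold. Working over $\C$, we deform the whole spectral sequence. Each character of the quantum cohomology ring yields a symplectically invariant spectral sequence which is defined on all pages and converges to the homology of a point. Over any field, we compute the square of the last differential of Barraud and Cornea, and we double the number of their pages when the resulting obstruction vanishes.
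\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{BC1}, Barraud and Cornea showed how to record the moduli spaces of all dimensions of a Morse or Floer theory in a single complex. Each trajectory gives a based loop, each moduli space gives a chain $m(x,y)$ on the loop space, and breaking of trajectories gives
\begin{equation}\label{eq:MC}
\partial m(x,y)=\sum_z\pm\, m(x,z)\,m(z,y).
\end{equation}
For a Morse function on $M$, the index filtration of this complex recovers the Serre spectral sequence of $\Omega M\to PM\to M$. In \cite{BC2} they turned to Hamiltonian Floer theory on a monotone manifold with minimal Chern number $N\geq2$. Bubbling spoils \eqref{eq:MC} once $|x|-|y|\geq 2N$, so they obtain a quantum deformation of the first $N$ pages only. Its last differential need not square to zero, and it has no abutment.

The purpose of this paper is to remove the truncation.

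The difficulty lies in the base point. A point of $M$ augments the cohomology ring, but usually not the quantum cohomology ring. We therefore replace it by a character $\chi$ of the latter. Over $\C$ characters always exist, once a root of the Novikov variable is adjoined. To each of them we associate a full spectral sequence, with the same second page as in \cite{BC2}, which converges to the homology of a point. No lower bound on $N$ is needed.

The new sequence agrees with that of \cite{BC2} up to a page determined by $\chi$. If $\chi$ is defined without the extra root, it contains the whole truncated sequence. A condition on the Betti numbers guarantees such a character. In general a correction cannot be avoided: for every even $N$ we give an example where the last differential of \cite{BC2} has non-zero square. We also show that this square is always multiplication by a single class in $H_{2N-2}(\Omega M)$.

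The proof has three steps. We first deform the Sullivan model of $M$ to a commutative model of quantum cohomology. A theorem of Mathew \cite{Ma} then lifts $\chi$ to an augmentation of this model, and the bar construction gives the spectral sequence. Finally, moduli spaces of Floer tubes with attached gradient trees relate the bar construction to the chains $m(x,y)$.

Several ingredients come from earlier work. The quantum $A_\infty$-structure goes back to Ruan and Tian \cite{RT}. Operations parametrized by planar configurations were studied by Seidel \cite{Se2}, whose Morse-theoretic setting is close to ours. Abouzaid, Groman and Varolgunes \cite{AGV} constructed such operations on Floer complexes and used formality to obtain homotopy commutative structures. The correction by $\chi$ plays the role of a bounding cochain \cite{FOOO}, and our third step is a Morse version of Chen's iterated integrals \cite{Ch}. The construction of \cite{BC1} has been developed much further in the Morse and aspherical cases \cite{BDHO1,BDHO2}, and Li \cite{Li} has obtained curved deformations of the Pontryagin algebra of a Lagrangian in $\C^n$. We know of no earlier general construction of the pages beyond those of \cite{BC2}.

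Section 2 fixes notation and states the results. Section 3 contains the proofs. Section 4 gives applications and examples, and indicates what remains open.

\section{Notation and statement of results}

\subsection{Setting and background}
Throughout, $(M,\omega)$ is closed, simply connected and monotone, with minimal Chern number $N=c_{min}\geq1$. Coefficients lie in a field $\kk$. We write $\pm$ for signs dictated by orientations and the Koszul rule.

\subsubsection{Quantum cohomology and its characters}
Let $\Lambda=\kk[q^{\pm1}]$, where $q$ has cohomological degree $2N$. A sphere of class $\alpha$ has weight $e^\alpha=q^{c_1(\alpha)/N}$. We write $*$ for the small quantum product and for the dual action of cohomology on homology.

When $\kk=\C$, put $\Lambda'=\C[t^{\pm1}]$ with $t^N=q$, and $QH^*=H^*(M)\otimes\Lambda'$. A \emph{character} is a morphism of graded unital $\Lambda'$-algebras $\chi:QH^*\to\Lambda'$. Characters correspond to the maximal ideals of the finite-dimensional algebra $QH^0$. They therefore form a finite, non-empty set.

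Let $(\xi_i)$ be a basis of $H_2(M)=H_1(\Omega M)$ and let $(a_i)$ be the dual basis of $H^2(M)$. We set
$$\beta_\chi=t^{-1}\sum_i\chi(a_i)\,\xi_i\in H_1(\Omega M).$$

\subsubsection{Complexes modulo $\nu$}
A \emph{complex modulo $\nu$} is a graded vector space with a decreasing filtration $F$ and a filtered map $D$ of degree one such that $D^2F^p\subset F^{p+\nu}$. A \emph{morphism modulo $\nu$} is a filtered map $\phi$ with $(D\phi-\phi D)F^p\subset F^{p+\nu}$. For $r\leq\nu$ the quotients $F^p/F^{p+r}$ are complexes. Inside $E_1^p=H(F^p/F^{p+1})$ we can then define
$$Z_r^p=\operatorname{im}\big(H(F^p/F^{p+r})\to E_1^p\big),\qquad
B_r^p=\ker\big(E_1^p\to H(F^{p-r+1}/F^{p+1})\big).$$
We say that the page $E_r=Z_r/B_r$ \emph{exists} if $B_r\subset Z_r$. This is automatic for $2r-1\leq\nu$. If $E_{r+1}$ exists, it is the homology of the differential $d_r$ induced by $D$. If $2r\leq\nu$, the map $d_r:E_r\to E_r$ is defined in any case.

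For a morphism $\phi$ modulo $\nu$, the five lemma and induction on $r$ give:
\begin{itemize}
\item[(F1)] If $\phi$ is bijective on $E_1$, it identifies $Z_r$ and $B_r$ for all $r\leq\nu$.
\item[(F2)] If $\phi$ is bijective on $E_2$, it is bijective on each page $E_r$, $2\leq r\leq\nu$, which exists on both sides.
\end{itemize}
In both cases $\phi$ commutes with $d_r$ for $r<\nu$. The same terminology applies to homological complexes, whose pages are written $E^r$. We pass from one convention to the other by dualizing in each bidegree.

\subsubsection{The Barraud--Cornea complex}
Let $(H,J_\theta)$, $\theta\in\R/\Z$, be a regular pair. Let $CF_*$ be its Floer complex, generated over $\kk$ by capped orbits and graded so that $HF_*\cong H_*(M)\otimes\Lambda$. Collapse in $M$ an arc through the starting points of the orbits and through the critical points of the Morse function chosen below. Let $\Ring$ be the algebra of normalized cubical chains on the Moore loops of the quotient. Thus $H(\Ring)=H_*(\Omega M)$.

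A Floer tube $u$ gives the loop $u(\cdot,0)$, parametrized by action. For $|x|-|y|\leq2N-1$, compatible fundamental chains of the moduli spaces give chains $m(x,y)\in\Ring$ satisfying \eqref{eq:MC}. The formula $dx=\sum m(x,y)\otimes y$ makes
$$C(H,J)=\Ring\otimes CF_*,$$
filtered by the degree in $CF_*$, a complex modulo $2N$. We denote its pages by $E^r_\BC$. For $2\leq r\leq N$ they form the invariant truncated spectral sequence of \cite{BC2}.

The second differential found in \cite{BC2} is $d_0^2+d_Q^2$. Here $d_0^2$ is the Serre differential and $d_Q^2x=\sum GW_\alpha(x,y)\,[\alpha]\otimes ye^\alpha$. By the divisor axiom,
\begin{equation}\label{eq:d2}
(d_0^2+d_Q^2)(\gamma\otimes x)=(-1)^{|\gamma|}\sum_i\gamma\xi_i\otimes a_i*x .
\end{equation}

\subsection{Main statement}

\begin{theorem}\label{thm:main}
Let $(M,\omega)$ be closed, simply connected and monotone, and let $\kk=\C$. For every character $\chi$ there is a spectral sequence $(E^r(M,\chi),d^r)$ of $\Lambda'$-modules, defined for all $r\geq2$, whose isomorphism type is an invariant of $(M,\omega,\chi)$. It has the following properties.
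\begin{itemize}
\item[i.] We have
$$E^2\cong H_*(\Omega M)\otimes H_*(M)\otimes\Lambda',\qquad E^\infty\cong\Lambda'.$$
The dual is a spectral sequence of commutative algebras. The bottom row of its second page is the ring $QH^*$, and its edge homomorphism is $\chi$.
\item[ii.] The formula
$$d^2(\gamma\otimes x)=(d_0^2+d_Q^2)(\gamma\otimes x)-t\,\beta_\chi\gamma\otimes x$$
holds for all $\gamma\in H_*(\Omega M)$ if $N\geq2$, and for $\gamma=1$ if $N=1$.
\item[iii.] The dual sequence is obtained by inverting $t$ in a filtered complex of free $\C[t]$-modules. The reduction of this complex at $t=0$ gives, from page two on, the Serre spectral sequence of $\Omega M\to PM\to M$.
\item[iv.] There is an invariant $\rho(\chi)\in\{2,4,\dots,2N\}$, the \emph{depth} of $\chi$, such that for $2\leq r\leq\rho(\chi)$ the page $E^r_\BC$ exists and
$$E^r_\BC\otimes_\Lambda\Lambda'\cong E^r(M,\chi).$$
The differentials agree for $r<\rho(\chi)$. If $m$ divides $N$, and $\chi$ vanishes on $H^j(M)$ whenever $2m\nmid j$, then $2m$ divides $\rho(\chi)$.
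\end{itemize}
\end{theorem}

For $m=N$, the hypothesis in iv says that $\chi$ is defined over $\Lambda$. Then $\rho(\chi)=2N$, and the whole truncated sequence of \cite{BC2} is the beginning of $E(M,\chi)$.

The next result holds over any field, in particular over $\Z/2$. In \cite{BC2} the non-vanishing of $(d^N)^2$ is shown to force monodromy of bubbling. Here we compute this square.

\begin{theorem}\label{thm:square}
Let $\kk$ be any field and let $N\geq2$. There is a class $w\in H_{2N-2}(\Omega M)$ such that $(d^N)^2$ acts on $E^N_\BC$ as left multiplication by $wq$. If $w=0$, the pages $E^r_\BC$ exist for all $2\leq r\leq2N$. They are then symplectic invariants, together with the differentials $d^r$ for $r<2N$. If $\kk=\C$ and some character has depth greater than $N$, then $w=0$.
\end{theorem}

Finally, neither the correction by $\chi$ nor monotonicity can be omitted from Theorem \ref{thm:main}.

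\begin{proposition}\label{prop:sharp}
Let $\kk=\C$.
\begin{itemize}
\item[a.] For every even $N\geq2$, the quadric of complex dimension $N$ has $c_{min}=N$ and $(d^N)^2\neq0$ on $E^N_\BC$.
\item[b.] There is a closed, simply connected, non-monotone symplectic manifold for which the formula in Theorem \ref{thm:main}.ii does not define a differential, whatever class replaces $t\beta_\chi$.
\end{itemize}
\end{proposition}

\section{Proof of the main theorem}

We use the standard compactness, gluing and orientation results for holomorphic spheres and Floer tubes \cite{MS}. For moduli spaces without bubbles we also use their structure of topological manifolds with corners, as in \cite{BC1,BC2,BDHO2}.

\subsection{A commutative model for quantum cohomology}

\subsubsection{Parameter spaces}
For $n\geq2$, let $\cD(n)$ be the space of $n$ labelled, disjoint, closed round discs in the open unit disc. Its smooth singular chains form an operad. Fix, once and for all manifolds, chains $\bfm_n\in C_{n-2}(\cD(n))$ such that $\bfm_2$ represents a point and
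\begin{equation}\label{eq:m}
\partial\bfm_n=\sum_{a+b=n+1}\ \sum_{i=1}^a\pm\,\bfm_a\circ_i\bfm_b .
\end{equation}
Over any field we can use discs centred in order on the real axis, since these form contractible spaces.

For $\kk=\C$ we make a different choice. By Tamarkin's theorem \cite{Ta}, the operad $C_*(\cD;\Q)$ is quasi-isomorphic to its homology, whose degree zero part is the commutative operad. The cofibrant operad $C_\infty$ therefore maps to $C_*(\cD;\Q)$, bijectively on $H_0$. In other words, we can and do choose the $\bfm_n$ to satisfy the shuffle relations of a $C_\infty$-algebra.

Let $\cP(n)$ be the Boardman--Vogt space of rooted trees with $n$ labelled leaves. A vertex $v$ has $|v|\geq2$ incoming edges and carries a point of $\cD(|v|)$. An inner edge $e$ carries a number $\ell_e\in[-1,\infty]$. An edge with $\ell_e=-1$ is contracted, using the operad composition. The symmetric group acts freely on $\cP(n)$.

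A point of $\cP(n)$ determines a tree of spheres and segments. Contract each edge with $\ell_e<0$ by inserting the upper configuration, shrunk by the factor $|\ell_e|$, into its disc. Each remaining vertex is a sphere $\C\cup\{\infty\}$, whose special points are $\infty$ and the centres of its discs. Each remaining inner edge is a segment of length $\ell_e$. It is a node if $\ell_e=0$ and is broken if $\ell_e=\infty$. The root and the leaves are half-lines.

A \emph{cell} consists of a tree, a smooth simplex at each vertex, and one of the intervals $[-1,0]$, $[0,\infty]$ or one of their endpoints at each inner edge. Only countably many cells will be used. Summing over planar trees $\tau$, put
$$\hat\bfm_n=\sum_\tau\pm\prod_{v}\bfm_{|v|}\times[-1,\infty]^{\{\text{inner edges of }\tau\}}.$$
This chain has dimension $n-2$. The faces $\ell_e=-1$ cancel the boundaries of the $\bfm_{|v|}$. Hence the $\hat\bfm_n$ satisfy \eqref{eq:m}, with $\circ_i$ now meaning grafting along an edge of infinite length.

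This is the chain-level Boardman--Vogt construction \cite{BM}. It applies to any twisting morphism from a cooperad to $C_*(\cD)$, using the decomposition maps along trees, and it is natural in the cooperad. So the $\hat\bfm_n$ satisfy the shuffle relations when the $\bfm_n$ do.

\subsubsection{Moduli spaces of trees}
Choose a Morse--Smale function $f$ with a single minimum and no critical point of index one. This is possible by handle cancellation if $\dim M\geq6$. In lower dimensions $M$ is diffeomorphic to $S^2$ or to a del Pezzo surface \cite{OO}. Let $CM^*$ be the Morse cochain complex.

\emph{Perturbation data} consist of domain-dependent compatible almost complex structures on the spheres, and compactly supported perturbations of $-\nabla f$ on the edges. They depend piecewise smoothly and equivariantly on the point of $\cP(n)$. They are compatible with gluing at the nodes, and they converge to the product data as $\ell_e\to\infty$.

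Over a cell $Q$, consider maps to $M$ which are holomorphic on the spheres and follow the perturbed flow, from the root to the leaves, on the edges. We require them to converge to critical points $a_0$ at the root and $a_1,\dots,a_n$ at the leaves. For total class $\alpha$ the expected dimension is
$$\dim Q+|a_0|-\sum_{i\geq1}|a_i|+2c_1(\alpha).$$

\begin{lemma}\label{lem:regular}
For generic data these moduli spaces are regular over every cell and every face. No bubbling occurs in those of dimension at most one.
\end{lemma}

\begin{proof}
Choose the data by induction on $n$ and on the number of inner edges. They are prescribed only on the faces $\ell_e=-1$ and $\ell_e=\infty$. There regularity holds by induction, since on the latter faces both the cells and the data are products. Elsewhere the data can be varied freely.

A constant sphere is regular. For a non-constant sphere, varying $J$ away from the special points makes the universal moduli space regular. In both cases evaluation at $\infty$ is a submersion. Imposing the matching conditions one at a time, from the root outwards, shows that they are transverse. Varying the vector fields on the leaves makes the conditions at $a_1,\dots,a_n$ transverse. The Sard--Smale theorem gives the first claim.

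Now take a Gromov limit with bubbles. Keep only the chains of bubbles which separate a special point from the edge or sphere attached there. Replace each by a simple chain, possibly empty, with the same endpoints. Chains at different special points, a node being counted once, are holomorphic for independent values of $J$. On the universal space of simple chains, evaluation at the first point is a submersion \cite[Chapter 6]{MS}. So the preceding argument makes these reduced configurations regular too. Each sphere in a chain lowers the dimension by $2$. By monotonicity, any loss of area in the reduction lowers it by at least $2N$. This proves the second claim.
\end{proof}

Let $\cC=CM^*\otimes\kk[q]$ and let $\mu^1$ be the Morse differential. Define $\mu^n(a_1,\dots,a_n)$ by counting the rigid configurations over $\hat\bfm_n$, each contributing $\pm e^\alpha a_0$. The ends of the one-dimensional spaces lie over $\partial\hat\bfm_n$ or come from breaking at the root or a leaf. Hence $\cC$ is an $A_\infty$-algebra. Its cohomology is $H^*(M)[q]$ with the quantum product. The counts are equivariant and linear in the chain, so for $\kk=\C$ it is a $C_\infty$-algebra.

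\subsubsection{The Sullivan algebra}
Write $SV$ for the free graded commutative algebra on $V$.

\begin{lemma}\label{lem:model}
Let $\kk=\C$. There is a differential $\C[q]$-algebra $A=SV\otimes\C[q]$, with $V$ of finite type in degrees $\geq2$ and $A/q$ minimal, together with an $A_\infty$-quasi-isomorphism $A\to\cC$ over $\C[q]$. The algebra $A$, with the identification $H(A)=H^*(M)[q]$, is independent up to isomorphism of $f$ and of the perturbation data.
\end{lemma}

\begin{proof}
The bar-cobar construction \cite[\S11.4]{LV} gives a $C_\infty$-quasi-isomorphism from $\cC$ to a non-unital commutative differential algebra $G$ over $\C[q]$. Let $e\in G$ represent the unit of $H(G)$. Since localization is exact,
$$G\to G'=(\C[q]\oplus G)[e^{-1}]$$
is a quasi-isomorphism to a unital algebra. Let $A\to G'$ be the minimal relative Sullivan model of $\C[q]\to G'$ \cite[\S14]{FHT}. As a complex over $\C[q]$, $A$ is semifree. So $A\to G'$ lifts up to homotopy to an $A_\infty$-quasi-isomorphism $A\to\cC$. By the five lemma $H(A/q)\cong H^*(M)$, which gives the claim on $V$.

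To compare two choices $f_0,f_1$, with their data, repeat the construction on $M\times[0,1]$ with all spheres contained in slices $M\times\{u\}$. Use a Morse function equal to $f_i+(u-i)^2$ near $u=i$, and data which are tangent to the boundary and extend the given ones. A tree whose root lies in a boundary component stays there. The two restrictions are therefore strict morphisms of $C_\infty$-algebras. In cohomology they are the isomorphisms induced by $M\times\{i\}\subset M\times[0,1]$. Uniqueness of minimal models concludes the proof.
\end{proof}

\subsection{Construction and invariance of the spectral sequence}\label{subsec:construction}
In this subsection $\kk=\C$ and $A'=A\otimes_{\C[q]}\C[t]$.

\subsubsection{Quantum base points}
We use the following theorem of Mathew \cite[Theorem 1.2]{Ma}. \emph{Let $B$ be a rational $E_\infty$-ring with a unit in degree two. Assume that $\pi_{\rm even}B$ is noetherian and that $\pi_{\rm odd}B$ is finitely generated over it. For each prime $\mathfrak p\subset\pi_0B$ there is an even periodic $E_\infty$-$B$-algebra $\kappa(\mathfrak p)$ such that $\pi_0B\to\pi_0\kappa(\mathfrak p)$ is the map to the residue field at $\mathfrak p$. It is unique up to equivalence under $B$.} Rational $E_\infty$-rings are modelled by unbounded commutative differential graded algebras.

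\begin{lemma}\label{lem:aug}
Every character $\chi$ is induced by a morphism of differential graded $\C[t]$-algebras $\eps:A'\to\C[t]$. Any two such morphisms are joined by a homotopy $A'\to\C[t]\otimes\C[u,du]$.
\end{lemma}

\begin{proof}
Apply the theorem to $B=A'[t^{-1}]$ and $\mathfrak p=\ker\chi\cap QH^0$. The composite $\Lambda'\to B\to\kappa(\mathfrak p)$ is an equivalence. So $\chi$ is induced by a unique homotopy class of $\Lambda'$-algebra maps $B\to\Lambda'$. Since $B$ is cofibrant over $\Lambda'$, maps and homotopies can be taken strict. They involve no negative power of $t$ on $A'$, because $A'$ lies in non-negative degrees.
\end{proof}

The \emph{depth} $\rho(\chi)$ is the least $j$ with $0<j<2N$ and $\eps(A^j)\neq0$. If there is no such $j$, we put $\rho(\chi)=2N$. The depth is even.

\begin{lemma}\label{lem:depth}
The depth is independent of $\eps$ and has the divisibility property of Theorem \ref{thm:main}.iv.
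\end{lemma}

\begin{proof}
Suppose that $\eps$ has depth $\rho<2N$, and let $h$ be a homotopy from $\eps$ to $\eps'$. We show by induction on the degree that $h(v)$ is constant in $u$ for every even $v\in V^{\leq\rho}$. The element $dv$ has degree less than $2N$, so it is a sum of products of at least two generators of smaller degree. These generators are sent by $h$ into the ideal $(du)$: the odd ones by parity, and the even ones by induction. Thus $d(h(v))=h(dv)=0$. It follows that $\eps'=\eps$ on $A^{\leq\rho}$, which proves the first claim.

For the second, let $\zeta=e^{2\pi i/m}$. Under the hypothesis of iv, the formula $\eps'(a)=\zeta^{|a|/2}\eps(a)$, for $a\in A$, defines another augmentation inducing $\chi$. If $\rho<2N$, the equality $\eps'=\eps$ on $A^\rho$ gives $\zeta^{\rho/2}=1$.
\end{proof}

\subsubsection{The filtered complex}
Let $\bar A=S^{>0}V$. Let $T(\bar A)$ be the span of the words $[a_1|\cdots|a_k]$, $k\geq0$, where a letter $a\in\bar A$ has degree $|a|-1$. It carries the bar differential of $A/q$.

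For a left $A_\infty$-module $P$ over $A'$, let $K_\eps(P)$ be the bar complex, over $\C[t]$, of the ideal $\ker\eps$ with coefficients in $P$. The map $a\mapsto a-\eps(a)$ identifies $\bar A[t]$ with $\ker\eps$. Thus
$$K_\eps(P)=T(\bar A)\otimes P,$$
and we filter this complex by the degree in $P$. A term of the differential which involves $t$, or the action of a letter on $P$, raises the filtration by at least two. Hence
\begin{equation}\label{eq:E2}
E_2=H(T(\bar A))\otimes H(P).
\end{equation}

For $P=A'$ we get the acyclic bar construction. It is a filtered commutative algebra for the shuffle product, and $\eps$ induces a quasi-isomorphism $K_\eps(A')\to\C[t]$. Its spectral sequence lies in the first quadrant, and $E_\infty=\C[t]$ lies in the bottom row. We invert $t$, which is an exact operation, and define $E^r(M,\chi)$ as the dual of the resulting page $E_r$.

The filtration is $F^p=K_\eps(A')\cdot(A')^{\geq p}$, so it is preserved by isomorphisms of the pair $(A',\eps)$. Given a homotopy between two augmentations, perform the same construction over $\C[t]\otimes\C[u,du]$, without counting $du$ in the filtration. The evaluations at $u=0$ and $u=1$ are filtered algebra maps which are bijective on $E_1$. With Lemmas \ref{lem:model} and \ref{lem:aug}, this proves invariance.

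Property i now follows once $H(T(\bar A))$ is identified with the dual of $H_*(\Omega M)$. This is done in Lemma \ref{lem:bimodule}.

\subsection{Relating the bar construction to the loop space}
In this subsection $\kk$ is arbitrary.

\subsubsection{Bar constructions without an augmentation}
Call an $A_\infty$-algebra over $\kk[q]$ \emph{connected} if it has the form $\cA=(\kk1\oplus\bar\cA)[q]$, where $1$ is a cohomological unit and $\bar\cA$ has finite type and lies in degrees $\geq2$. Both $\cC$ and $A$ are connected. On elements of $\bar\cA$, write
$$\mu=\bar\mu+W\cdot1,\qquad W=qW_1+q^2W_2+\cdots,$$
with $\bar\mu$ valued in $\bar\cA[q]$. Then $W_j$ is a linear form on the words of degree $2Nj-2$.

For a left $A_\infty$-module $P$, filter $K(\cA,P)=T(\bar\cA)\otimes P$ by the degree in $P$. Equip it with the usual bar operator $D$, using $\bar\mu$ in place of $\mu$ inside the words.

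\begin{lemma}\label{lem:bar}
\begin{itemize}
\item[a.] $K(\cA,P)$ is a complex modulo $2N$, and modulo $4N$ if $W_1=0$.
\item[b.] For $N\geq2$, a quasi-isomorphism of modules induces a morphism modulo $2N-1$ which is bijective on $E_2$. It is a morphism modulo $4N-1$ if $W_1=0$.
\item[c.] A quasi-isomorphism $g:\cA_1\to\cA_2$ of connected algebras induces a morphism $K(\cA_1,g^*P)\to K(\cA_2,P)$ modulo $2N$ which is bijective on $E_1$.
\end{itemize}
\end{lemma}

\begin{proof}
The only terms missing from the $A_\infty$-relations are those in which a subword of degree $2Nj-2$ is replaced by $q^jW_j\cdot1$. Such a term lowers the degree of the word by at least $2Nj-2$. It therefore raises the filtration by at least $2Nj$ when it occurs in $D^2$, and by at least $2Nj-1$ when it occurs in $D\phi-\phi D$. The second page is computed as in \eqref{eq:E2}. This gives a and b.

Modulo $2N$, the operator $D$ consists of the bar differential of $\cA/q$ and the action on $P$ of final subwords of degree at most $2N-2$. On such subwords $g$ takes values in degrees between $2$ and $2N-1$, where it agrees with its reduction modulo $q$. This reduction induces a quasi-isomorphism $T(\bar\cA_1)\to T(\bar\cA_2)$, which gives c.
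\end{proof}

Let $U$ be the differential algebra dual to $T(\bar\cC)$, with the bar differential of $\cC/q$. Its basis consists of the words in the critical points of positive index.

\subsubsection{Lifting one angle}
We shall need to join the line $\theta=0$ on a Floer tube to a marked point. Let $\widetilde\cD(n)\to\cD(n)$ be the infinite cyclic cover defined by the argument of $z_1-z_n$, where the $z_i$ are the centres of the discs. Since the discs are convex and disjoint, the compositions lift canonically to maps
$$\circ_i:\widetilde\cD(a)\times\cD(b)\to\widetilde\cD(a+b-1).$$

\begin{lemma}\label{lem:lift}
There are chains $\bfn_n\in C_{n-2}(\widetilde\cD(n))$ such that $\bfn_2$ represents a point and $\partial\bfn_n=\sum\pm\,\bfn_a\circ_i\bfm_b$, with the signs of \eqref{eq:m}.
\end{lemma}

\begin{proof}
For $n\geq2$ put $Y^n_j=H_j(\cD(n))$ and $\widetilde Y^n_j=H_j(\widetilde\cD(n))$. For fixed $j$ these are complexes for $\delta=\sum_{i=1}^n(-1)^i\delta^i$, where $\delta^i$ doubles the $i$-th disc.

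If we adjoin $Y^1_0=\kk$, then forgetting the first disc is a contracting homotopy for $Y$, up to sign. So $H^n(Y_j)$ is $\kk$ for $(n,j)=(2,0)$ and vanishes otherwise.

Rotation shows that the deck transformation is homotopic to the identity. The Wang sequence therefore reduces to exact sequences of complexes
$$0\to\widetilde Y_j\to Y_j\to\widetilde Y_{j-1}\to0 .$$
By induction on $j$, we get $H^n(\widetilde Y_j)=0$ unless $n=j+2$.

Suppose that $\bfn_2,\dots,\bfn_{n-1}$ are given. By \eqref{eq:m}, the prescribed boundary of $\bfn_n$ is a cycle whose class in $\widetilde Y^n_{n-3}$ is $\delta$-closed. For $n=3$ this cycle is homologous to a difference of two points, so it bounds. For $n>3$ its class is $\delta$-exact, and we remove it by adding a cycle to $\bfn_{n-1}$.
\end{proof}

Define $\hat\bfn_n$ in the same way as $\hat\bfm_n$, but with $\bfn$ at the root vertex. Then $\partial\hat\bfn_n=\sum\pm\,\hat\bfn_a\circ_i\hat\bfm_b$.

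\subsubsection{The Floer complex as a module}\label{subsubsec:module}
Modify the trees as follows. On the inner edges between the root and the last leaf, allow only $\ell_e\in[-1,0]$. Replace the sphere which contains the root and the last special point $z_{\rm last}$ by a cylinder, using $z=z_{\rm last}+e^{-2\pi(s+i\theta)}$. This cylinder breaks when one of these $\ell_e$ reaches $0$, and there we use product data. On it we impose Floer's equation for $H$, with a domain-dependent $J$ equal to $J_\theta$ near the ends. The two ends replace the root and the last leaf.

Lemma \ref{lem:regular} holds with the same proof, starting from the cylinder; trivial cylinders are regular for every $J$. Counting over the $\hat\bfm_{k+1}$ makes the Floer cochain complex $CF^*$ a left $A_\infty$-module over $\cC$.

In cohomology this is the quantum action, for which $HF^*$ is free of rank one \cite{PSS}. Let $e$ be a cocycle representing a generator, and let $\cA\to\cC$ be a quasi-isomorphism. The maps $\pm\mu(a_1,\dots,a_k,\,\cdot\,,e)$ form a quasi-isomorphism of $\cA$-modules
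\begin{equation}\label{eq:yoneda}
\cA[q^{-1}]\longrightarrow CF^* .
\end{equation}

We impose one more condition on the data:
\begin{itemize}
\item[$(*)$] Over the cells of $\hat\bfm_n$ and $\hat\bfn_n$ with $n\leq2N+1$, Floer's equation on the cylinder has no solution of negative index.
\end{itemize}
Data with $J=J_\theta$ on all cylinders satisfy $(*)$, because $(H,J_\theta)$ is regular. The condition is open by Gromov--Floer compactness, since it involves finitely many compact cells and bubbling only lowers the index. So it holds for some generic data.

Under $(*)$, in these arities, a configuration from $x$ to $y$ with $|x|-|y|\leq2N-1$ contains no non-constant sphere. Indeed, removing such spheres would leave a cylinder of negative index. The same holds for limits of such configurations.

Modulo $2N$, the dual of $K(\cC,CF^*)$ is $U\otimes CF_*$, with
$$dx=\sum_{1\leq|x|-|y|\leq2N-1}u(x,y)\otimes y .$$
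Here $u(x,y)\in U_{|x|-|y|-1}$ counts rigid tubes with gradient trees attached.

\subsubsection{A bimodule}
The moduli spaces used in the rest of this subsection contain only constant spheres. Over each cell they compactify to oriented manifolds with corners, whose faces are products of smaller such spaces. We choose their fundamental chains by induction on the dimension, as in \cite{BC1}. At each step the chains already chosen add up to a fundamental cycle of the boundary, which we extend over the interior. For Floer tubes without marked points we keep the chains which define $m(x,y)$.

Consider the trees of class zero over $\hat\bfm_{k+1}$, with root $c$ and leaves $c',a_1,\dots,a_k$, where $|a_i|>0$. For $k=0$, take unparametrized Morse trajectories. The path from the root to the first leaf, parametrized by energy, is a Moore loop. We obtain chains
$$m(c;c',\mathbf a)\in\Ring_{|c|-|c'|-|\mathbf a|-1},\qquad\mathbf a=[a_1|\cdots|a_k].$$
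On the $\Ring$-$U$-bimodule $X=\Ring\otimes CM_*\otimes U$, define $\partial$ by the Leibniz rule and
$$\partial(1\otimes c\otimes1)=\sum\pm\,m(c;c',\mathbf a)\otimes c'\otimes\mathbf a .$$

The faces of these moduli spaces are of two kinds. If an edge on the path to the first leaf breaks, the loops are concatenated. If another edge breaks, the loop does not depend on the subtree which splits off. The corresponding chain is then degenerate unless this subtree is rigid, and the rigid subtrees give the differential of $U$. This description of the boundary says exactly that $\partial^2=0$.

Let $x_0=1\otimes{\rm min}\otimes1\in X$.

\begin{lemma}\label{lem:bimodule}
The maps $\Ring\to X$, $r\mapsto rx_0$, and $U\to X$, $u\mapsto x_0u$, are quasi-isomorphisms. They identify the algebras $H(U)$ and $H_*(\Omega M)$.
\end{lemma}

\begin{proof}
Filter $X$ by the degree in $CM_*\otimes U$. The first page is $H(\Ring)\otimes CM_*\otimes U$. Its differential counts rigid trees, so it is dual to that of the one-sided bar construction $CM^*\otimes T(\bar\cC)$ of $\cC/q$. The latter has cohomology $\kk$: filtering by word length reduces it to the bar resolution of $\kk$ over $H^*(M)$. This proves the claim for $\Ring$.

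Now filter by the degree in $\Ring\otimes CM_*$. The first page is $\Ring\otimes CM_*\otimes H(U)$, and its differential consists of the terms with $k=0$. These define the extended Morse complex of \cite{BC1}, whose homology is that of $PM$; see \cite[Theorem 7.2]{BDHO1} for arbitrary coefficients. This proves the claim for $U$.

Finally, the relation $[rx_0]=[x_0u]$ is compatible with products.
\end{proof}

Computing $\partial$ on Morse $2$-cycles shows that in degree one this identification is the transgression $H_2(M)\cong H_1(\Omega M)$. Since $T(\bar A)\to T(\bar\cC)$ is a quasi-isomorphism, the lemma completes the proof of Theorem \ref{thm:main}.i.

\subsubsection{The comparison map}

\begin{proposition}\label{prop:compare}
Give $X\otimes CF_*=X\otimes_U(U\otimes CF_*)$ the induced operator, and filter it by the degree in $CF_*$. There are morphisms modulo $2N$
$$C(H,J)\overset{\Phi}{\longrightarrow}X\otimes CF_*\longleftarrow U\otimes CF_*$$
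which induce isomorphisms of left $H_*(\Omega M)$-modules on $E^1$.
\end{proposition}

\begin{proof}
The right-hand map is $u\otimes x\mapsto x_0u\otimes x$, and Lemma \ref{lem:bimodule} applies to it.

To define $\Phi$, let $0\leq|x|-|y|\leq2N-1$. Consider the configurations of \S\ref{subsubsec:module} from $x$ to $y$ over $\hat\bfn_{k+2}$, with leaves $c,a_1,\dots,a_k$ and $|a_i|>0$. Their dimension is $|x|-|y|-|c|-|\mathbf a|$. So only $k\leq2N-1$ matters, and by $(*)$ all their spheres are constant.

Let $(s_1,\theta_1)$ be the point of the cylinder at which the branch containing the first leaf is attached. The point of $\widetilde\cD$ at the root vertex determines a lift $\tilde\theta_1\in\R$ of $\theta_1$. Follow the line $\theta=0$ from $s=-\infty$ to $s_1$. Then turn through the angle $\tilde\theta_1$, and follow the tree to $c$. We parametrize the middle arc by angle and the other two parts by energy. On the cylinder the energy is the drop in action, as in \cite{BC2}. The resulting Moore loop depends continuously on the point of the compactified space, because all spheres are constant.

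We obtain chains $m(x,y;c,\mathbf a)\in\Ring$, and we put
$$\phi(x,y)=\sum\pm\,m(x,y;c,\mathbf a)\otimes c\otimes\mathbf a\ \in X_{|x|-|y|}.$$
By the formula for $\partial\hat\bfn_{k+2}$, the faces which do not cancel are the following.
\begin{enumerate}
\item An unmarked tube breaks off at $-\infty$. The loops are concatenated, which gives $m(x,z)\phi(z,y)$.
\item A tube, with or without trees, breaks off at $+\infty$. It does not carry the first leaf, so the loop does not depend on it. Only the rigid ones contribute, and they give $\phi(x,z)u(z,y)$.
\item An edge on the path to $c$ breaks. This gives the terms of $\partial$ which come from $CM_*$.
\item Another edge breaks. This gives the terms of $\partial$ which come from $U$.
\end{enumerate}
Consequently, for $|x|-|y|\leq2N-1$,
$$\partial\phi(x,y)=\sum_z\pm\,m(x,z)\phi(z,y)+\sum_z\pm\,\phi(x,z)u(z,y).$$
Therefore $\Phi(r\otimes x)=\sum_yr\phi(x,y)\otimes y$ is a morphism modulo $2N$.

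On $E^1$ only the terms with $|x|=|y|$ remain. The trivial cylinder gives $[\phi(x,x)]=[x_0]$, and every other term strictly lowers the action. There are finitely many capped orbits in each degree. By Lemma \ref{lem:bimodule}, $\Phi$ is bijective on $E^1$.
\end{proof}

Combining this with Lemma \ref{lem:bar}.c and (F1), we obtain:

\begin{corollary}\label{cor:compare}
Let $\cA\to\cC$ be a quasi-isomorphism of connected algebras. For $r\leq2N$, the page $E^r_\BC$ exists if and only if the page $E_r$ of $K(\cA,CF^*)$ exists. They are then dual, compatibly with the action of $H_*(\Omega M)$ and, for $r<2N$, with the differentials.
\end{corollary}

\subsection{Identification of the pages}
We return to $\kk=\C$ and finish the proof of Theorem \ref{thm:main}.

\subsubsection{Proof of iv}
Let $P=CF^*\otimes_\Lambda\Lambda'$. The filtered spaces $K_\eps(P)$ and $K(A,P)$ are the same. Their operators differ by terms in which a letter $a$ has been replaced by $\eps(a)$. Such a letter has $|a|\geq\rho=\rho(\chi)$. So these terms lower the degree of the word by at least $\rho-1$ and raise the filtration by at least $\rho$. The identity is thus a morphism modulo $\rho$.

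Since $K_\eps(P)$ is a true complex, (F1) shows that the pages of $K(A,P)$ exist up to $\rho$ and agree with those of $K_\eps(P)$. Next, \eqref{eq:yoneda} induces a filtered chain map $K_\eps(A'[t^{-1}])\to K_\eps(P)$, which is bijective on $E_2$ by \eqref{eq:E2}. Corollary \ref{cor:compare} and Lemma \ref{lem:depth} now give iv.

\subsubsection{Proof of ii}
We list the terms of the differential of $K_\eps(A')$ which raise the filtration by exactly two. A letter $a$ of degree two contributes $\eps(a)$ through its products with both of its neighbours, the factor $A'$ being the right neighbour of the last letter. These two contributions cancel unless $a$ is the first letter.

For $N\geq2$, two terms remain. One multiplies the factor $A'$ by a last letter of degree two. The other applies $-\eps$ to a first letter of degree two. Their duals are the operator \eqref{eq:d2} and left multiplication by $-t\beta_\chi$.

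For $N=1$ there is a third term, which applies the $q$-linear part of $d$ to a letter. It vanishes on words of degree one, since $dV^2=0$. So its dual vanishes on $1\otimes x$.

\subsubsection{Proof of iii}
The quotient $K_\eps(A')/t$ is the acyclic bar construction of $A/q$. From page two on, its dual has the same spectral sequence as the corresponding complex $U\otimes CM_*$ for $\cC/q$. By Lemma \ref{lem:bimodule}, this is also the spectral sequence of
$$L=X\otimes_U(U\otimes CM_*).$$
In particular $L$ has the homology of a point.

The extended Morse complex $\Ring\otimes CM_*$ has one generator of degree zero and none of degree one. We can therefore construct an $\Ring$-linear chain map $\Ring\otimes CM_*\to L$, one generator at a time, sending the minimum to $x_0\otimes{\rm min}$. It is filtered for degree reasons. On $E^2$ it is the tensor product of the identity of $H_*(\Omega M)$ with a map of the bottom rows, and it is bijective on $E^\infty$. By Zeeman's comparison theorem \cite{Ze}, it is bijective on $E^2$.

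The spectral sequence of $\Ring\otimes CM_*$ is that of Serre \cite{BC1,BDHO1}. This concludes the proof of Theorem \ref{thm:main}. \qed

\subsection{The square of the last differential}
We prove Theorem \ref{thm:square}. Choose a strictly unital connected algebra $\cA$ with a quasi-isomorphism to $\cC$. Over $\C$ we take $A$. In general, transfer the structure of $\cC$ to $H^*(M)[q]$ and make the unit strict by the formal diffeomorphism of \cite[Lemma 2.1]{Se1}, whose formulas are $\kk[q]$-linear.

We compute $D^2$ on $K(\cA,\cA[q^{-1}])$. In the $A_\infty$-relations, a unit produced by $W$ can only be absorbed by $\mu^2$, together with its left or its right neighbour. These two terms cancel unless there is no left neighbour. So, up to an overall sign,
\begin{equation}\label{eq:curv}
D^2\big([a_1|\cdots|a_k]\otimes p\big)=\sum_jW(a_1,\dots,a_j)\,[a_{j+1}|\cdots|a_k]\otimes p .
\end{equation}
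Dually, $D^2$ is left multiplication by $\pm W$. Since $D$ commutes with $D^2$, the leading term $W_1$ is a cycle in the dual of $T(\bar\cA)$. Let $w\in H_{2N-2}(\Omega M)$ be its class, with the same sign.

The terms $q^jW_j$ with $j\geq2$ shift the filtration by at least $4N$. Hence $(d^N)^2$ is multiplication by $wq$. Since $N<2N-1$, this identity passes to $E^N_\BC$ by \eqref{eq:yoneda}, Lemma \ref{lem:bar}.b, (F2) and Corollary \ref{cor:compare}.

Suppose that $w=0$, so that $W_1=\partial b$. Transport the structure of $\cA$ along the strictly unital formal diffeomorphism ${\rm id}\pm q\,b(\cdot)1$. This leaves $\cA/q$ unchanged and, for the appropriate sign, makes $W_1$ zero. By Lemma \ref{lem:bar}.a, the pages of $K(\cA,CF^*)$ then exist up to $2N$. By Lemma \ref{lem:bar}.b, they are those of $K(\cA,\cA[q^{-1}])$, which does not involve $(H,J_\theta)$. Corollary \ref{cor:compare} gives the second claim.

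Finally, let $\cA=A$ and $\rho(\chi)>N$. As $\bar A$ is closed under products, $W_1$ is supported on one-letter words. For $|a|=2N-1$, minimality gives
$$da=W_1(a)\,q+\sum b_ic_i,\qquad 0<|b_i|\leq N .$$
Applying $\eps$ yields $W_1(a)=0$. \qed

\section{Examples, applications and further comments}

In this section $\kk=\C$.

\subsection{When the truncated sequence extends unchanged}

\begin{corollary}\label{cor:betti}
Let $\zeta=e^{2\pi i/N}$. Assume one of the following:
\begin{itemize}
\item[a.] $\sum_jb_{2j}(M)\zeta^j\neq0$ or $\sum_jb_{2j+1}(M)\zeta^j\neq0$;
\item[b.] all Gromov--Witten invariants $\langle{\rm pt},a,b\rangle_\alpha$ with $\alpha\neq0$ vanish.
\end{itemize}
Then some character has depth $2N$. In particular, after extension of scalars to $\Lambda'$, the sequence of \cite{BC2} is the beginning of a full spectral sequence converging to $\Lambda'$.
\end{corollary}

\begin{proof}
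The substitution $t\mapsto\zeta^{-1}t$ is a ring automorphism of $QH^*$. The two sums in a are its traces on $QH^0$ and $QH^1$. It permutes the local summands of $QH^*$, and both traces vanish if it fixes none of them. The character of a fixed summand vanishes on $H^j(M)$ for $2N\nmid j$.

In case b, the projection to $H^0(M)\otimes\Lambda'$ is a character with the same property. In both cases we apply Theorem \ref{thm:main}.iv.
\end{proof}

For example, condition a holds for every smooth Fano hypersurface of degree $d\geq3$ and complex dimension $n\geq3$, for which $N=n+2-d$. This is clear if $N=1$ or $n$ is odd. Otherwise it follows from $|\sum_{j=0}^n\zeta^j|\leq d-1<b_n-1$.

\subsection{Computing the depth}

\begin{proposition}\label{prop:ci}
Assume that $H^*(M)$ is the quotient of a polynomial ring on even generators by a regular sequence, as for flag manifolds. Then $\rho(\chi)$ is the least $j$ with $0<j<2N$ and $\chi(H^j(M))\neq0$, or $2N$ if there is none. If $\chi$ has maximal depth, then every non-zero page of the sequence of \cite{BC2} is a page of $E(M,\chi)$.
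\end{proposition}

\begin{proof}
Since $H(A)$ is free over $\C[q]$, a minimal presentation of $H^*(M)$ lifts to a presentation of $H(A)$ by a regular sequence. Its Koszul complex is minimal and maps quasi-isomorphically to $A$, so we may take it as $A$. Then $\eps=\chi$ on the even generators, which proves the first claim.

Let $\rho$ be the maximal depth. If $\rho\geq N$, the second claim is Theorem \ref{thm:main}.iv. If $\rho<N$, we must show that $E^{\rho+1}_\BC=0$. By Lemma \ref{lem:bar}.b and Corollary \ref{cor:compare}, we may work in $K(A,A'[t^{-1}])$. There $D$ is a derivation of the shuffle product.

No character kills all the $H^j(M)$ with $0<j\leq\rho$. Hence $1=\sum a_ib_i+dc$, with cocycles $a_i,b_i$ and $a_i\in\bar A^{\leq\rho}$. The element $g=\sum[a_i]\otimes b_i+c$ lies in $F^{-\rho}$ and satisfies $Dg=1$. If $z\in F^p$ and $Dz\in F^{p+\rho+1}$, then
$$D(gz)=z-g\,Dz\equiv z\pmod{F^{p+1}}.$$
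Thus $Z_{\rho+1}\subset B_{\rho+1}$.
\end{proof}

\subsection{Examples}

\subsubsection{Projective spaces and odd quadrics}
In complex dimension $n$ we have $QH^*=\Lambda'[h]/(F)$. Here $F=h^{n+1}-q$ for $\CP^n$, and $F=h^{n+1}-4qh$ for a quadric of odd dimension $n\geq3$ \cite{Be}. A character sends $h$ to a root $c$ of $F$.

The map $A'\to H(A')$ is a quasi-isomorphism of augmented algebras, and any two semifree resolutions give the same pages. So we may replace the bar construction by the free commutative $QH^*$-algebra on generators $\xi$ and $\eta$, of degrees $1$ and $2n$, with
$$D\xi=h-c,\qquad D\eta=\frac{F}{h-c}\,\xi .$$
The non-zero differentials are $d^2$ and $d^{2n}$, and $E^{2n+1}=\Lambda'$.

For $\CP^1$ this repairs the failure of $(d^2)^2=0$ observed in \cite{BC2}. For $\CP^n$ with $n\geq2$, we have $E^3_\BC=0$, whereas $E(M,\chi)$ keeps the pattern of differentials of the classical sequence. For the odd quadric, $N=n$ and the root $c=0$ has depth $2N$. The pages $E^3_\BC=\dots=E^{2N}_\BC$ have infinite rank, and the next differential $d^{2N}$ reduces them to $\Lambda'$.

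\subsubsection{Even quadrics: proof of Proposition \ref{prop:sharp}.a}
For a suitably scaled primitive class $p$ of degree $N$, the quantum ring is
$$\C[q,h,p]/(hp,\ p^2-h^N+4q).$$
See \cite{Be}; for $N=2$ this is the ring of $S^2\times S^2$. Thus $A$ is the Koszul complex of these two relations. It has a generator $v$ with $dv=p^2-h^N+4q$.

For suitable signs, $z=[v]\pm[p|p]\pm[h|h^{N-1}]$ is a cycle of $T(\bar A)$. In $K(A,A'[t^{-1}])$ we have
$$D(z\otimes1)=\pm v\pm[p]\otimes p\pm[h]\otimes h^{N-1}\in F^N .$$
So $z$ defines a class in $E_N$, and \eqref{eq:curv} gives $d_Nd_N[z]=\pm4q$.

It remains to see that $q\neq0$ in $E_N$. The augmentation with $\eps(h)=0$ and $\eps(p)=2i\,t^{N/2}$ has depth $N$. Hence this page is also the page $E_N$ of $K_\eps(A'[t^{-1}])$, in which $q$ survives to $E_\infty$. \qed

\subsubsection{A Calabi--Yau threefold: proof of Proposition \ref{prop:sharp}.b}
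Let $M\subset\CP^1\times\CP^3$ be a generic hypersurface of bidegree $(2,4)$. Let $a\in H^2(M)$ be the pull-back of the generator of $H^2(\CP^1)$. The equation of $M$ has three quartics as coefficients. Their common zeros give $64$ regular curves $\CP^1\times\{{\rm pt}\}$, and these are all the curves in their class. So $\langle a,a,a\rangle=64$ in this class. Since $c_1=0$, the product $a*a$ is a non-zero class in $H^4(M)$, with coefficients in the Novikov ring.

Let $\partial$ be the operator of Theorem \ref{thm:main}.ii, with any class $\beta$ in place of $t\beta_\chi$. Project $H_*(\Omega M)$ to $H_*(\Omega\CP^1)=\C[\xi]$, and let $c\xi$ be the image of $\beta$. By \eqref{eq:d2}, the image of $\partial\partial(1\otimes[M])$ is
$$\xi^2\otimes(c^2-a*a)*[M].$$
This is not zero, because $c^2$ is a scalar. \qed

\subsection{Further comments}
Theorem \ref{thm:main} uses characteristic zero twice, in the formality of the little discs and in Mathew's theorem. We do not know whether it has an analogue over $\Z/2$, where we prove only Theorem \ref{thm:square}. The chains $\bfm_n$ were fixed once for all manifolds, and we have not studied how the pages beyond $\rho(\chi)$ depend on that universal choice. Finally, Proposition \ref{prop:sharp}.b suggests that a version for arbitrary symplectic manifolds would have to deform the Pontryagin algebra already on the second page.

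\end{document}
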